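\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\T}{\mathcal T}
\newcommand{\bt}{\mathbf t}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bW}{\overline W}
\newcommand{\dy}[1]{\langle #1\rangle}
\newcommand{\cvm}{\xrightarrow[n\to\infty]{(d)+\mathrm{moments}}}

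\title[Fluctuations of additive functionals of BGW trees]{Local, critical and
intermediate regimes for additive functionals of conditioned
Bienaym\'e-Galton-Watson trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the limit law of the additive functional with toll function
$(\text{size})^\alpha(\text{height})^\beta$ on a conditioned
Bienaym\'e-Galton-Watson tree, for all $(\alpha,\beta)\neq(0,0)$ and every
critical offspring distribution attracted to a stable law of index
$\gamma\in(1,2]$. The fluctuations undergo a phase transition on the line
$\gamma\alpha+(\gamma-1)\beta=1-\gamma/2$. They are Gaussian below and on this
line, and are given by a renormalized functional of the stable L\'evy tree above
it. All moments converge and the limit is never degenerate. This answers a
question of Abraham, Delmas and Nassif.
\end{abstract}

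\maketitle

\section{Introduction}

Let $f$ be a real function on finite rooted ordered trees, called a toll
function. The associated additive functional is
\[
F_f(\bt)=\sum_{w\in\bt}f(\bt_w),
\]
where $\bt_w$ is the subtree formed by $w$ and its descendants. Many cost
functions of algorithms and balance indices of phylogenetic trees have this form,
with a toll depending on the size $|\bt|$ and the height $\h(\bt)$. Our main
object is therefore
\[
f_{\alpha,\beta}(\bt)=|\bt|^\alpha\,\h(\bt)^\beta\,\ind_{\{|\bt|>1\}},
\qquad \alpha,\beta\in\R .
\]

Let $\tau$ be a Bienaym\'e-Galton-Watson (BGW) tree with offspring distribution
$\xi$, and let $\tau^n$ be $\tau$ conditioned to have $n$ vertices. Let $S_n$ be
a sum of $n$ independent copies of $\xi$. We assume throughout:
\begin{itemize}
\item[($\xi$1)] $\E[\xi]=1$ and $p_0:=\P(\xi=0)>0$;
\item[($\xi$2)] for some positive sequence $(b_n)$, $(S_n-n)/b_n$ converges in
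distribution to $X_1$, where $X$ is the L\'evy process with
$\E[\e^{-\lambda X_t}]=\e^{t\kappa\lambda^\gamma}$, $\gamma\in(1,2]$ and
$\kappa>0$.
\end{itemize}
We write $\sigma_\xi^2\in(0,\infty]$ for the variance of $\xi$ and $\g$ for the
density of $X_1$, so that
$\g(0)=\kappa^{-1/\gamma}|\Gamma(-1/\gamma)|^{-1}$. We set
\[
c_n=n/b_n,\qquad \rho=1-1/\gamma .
\]
With edges of length $1/c_n$, the tree $\tau^n$ converges to the stable L\'evy
tree $\T$ with branching mechanism $\kappa\lambda^\gamma$ \cite{Duq}. We denote by
$\ell$ the length measure of $\T$, by $\T_y$ the subtree above $y$, and by
$\m(\T_y)$ and $\h(\T_y)$ its mass and height.

Extending \cite{DDS}, Abraham, Delmas and Nassif \cite[Theorem 1.1]{ADN} treated
the global regime $\gamma\alpha+(\gamma-1)\beta>1$, assuming that
$b_n\asymp n^{1/\gamma}$. They proved that the rescaled functional converges, in
distribution and in mean, to $\int_\T\m(\T_y)^\alpha\h(\T_y)^\beta\ell(\dd y)$,
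and that the same quantity tends to infinity for all other exponents. In
\cite[Remark 1.2]{ADN} they leave open the behavior for all these other exponents
when $\gamma<2$, and they point out the gap $0\le2\alpha+\beta\le1$ when
$\sigma_\xi^2<\infty$.

Outside the global regime, most known results need $\sigma_\xi^2<\infty$. In that
case Janson \cite{Jan} proved a central limit theorem for small tolls, which
covers $2\alpha+\beta<0$. For $\beta=0$ the picture is complete, thanks to Fill
and Kapur \cite{FK} for binary trees, Fill and Janson \cite{FJ} in general, and
Fill, Janson and Wagner \cite{FJW} for imaginary exponents and the toll
$\log|\bt|$. For infinite variance, the fluctuation results that we know concern
counts of vertices of given degrees \cite{The}, counts of given subtrees
\cite{BHJ}, and rare patterns \cite{KV}.

We treat all exponents under ($\xi$1) and ($\xi$2) alone. The toll
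$f=f_{\alpha,\beta}$ of $\tau^n$ is of order $a_n=n^\alpha c_n^\beta$, a
regularly varying sequence of index $\theta=\alpha+\rho\beta$. Set
\begin{equation}\label{eq:uv}
\theta_c=\frac1\gamma-\frac12,\qquad u_n=a_nc_n,\qquad
v_n=\sum_{k=1}^n\frac{a_k^2}{b_k^2},\qquad
\mu_n=\E[f(\tau);|\tau|\le n].
\end{equation}
We also put $\mu=\E[f(\tau)]$, which is finite if $\theta<1/\gamma$. Note that
$v_\infty<\infty$ if $\theta<\theta_c$ and $v_\infty=\infty$ if
$\theta>\theta_c$. The three cases below are thus exhaustive.

\begin{thm}\label{thm:main}
Assume \textup{($\xi$1)} and \textup{($\xi$2)}. Let $f=f_{\alpha,\beta}$ with
$(\alpha,\beta)\ne(0,0)$, and $F=F_f$. Then $\Var F(\tau^n)\asymp nv_n$ as
$n\to\infty$, and the following holds.
\begin{enumerate}
\item[(i)] \textup{(Local regime.)} If $v_\infty<\infty$, then for some
$\varsigma^2>0$, given by \eqref{eq:varsigma},
\[
\frac{F(\tau^n)-n\mu}{\sqrt n}\cvm\mathcal N(0,\varsigma^2).
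\]
\item[(ii)] \textup{(Critical regime.)} If $\theta=\theta_c$ and
$v_\infty=\infty$, then
\[
\frac{F(\tau^n)-n\mu}{\sqrt{nv_n}}\cvm\mathcal N\big(0,2\g(0)^2\,\mathcal I\big).
\]
Here $\mathcal I=\int_0^\infty y^{-3/2}\phi(y)\,\dd y$ is absolutely convergent
and positive, with
\[
\phi(y)=\E\Big[\h(\T')^\beta\Big((1+y)^\alpha
\max\big(\h(\T),D+y^\rho\h(\T')\big)^\beta-\h(\T)^\beta\Big)\Big],
\]
where $D$ is the height of a point of $\T$ drawn from the mass measure and $\T'$
is an independent copy of $\T$.
\item[(iii)] \textup{(Intermediate and global regimes.)} If $\theta>\theta_c$,
then
\[
\frac{F(\tau^n)-n\mu_n}{u_n}\cvm Z,
\]
where $Z$ is not constant and is the limit in every $L^p$, as $\eps\to0$, of
\[
\int_\T\m(\T_y)^\alpha\h(\T_y)^\beta\ind_{\{\m(\T_y)>\eps\}}\,\ell(\dd y)
-\g(0)\,\E[\h(\T)^\beta]\int_\eps^1x^{\theta-1-1/\gamma}\,\dd x .
\]
\end{enumerate}
\end{thm}

\begin{remark}\label{rem:main}
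\begin{enumerate}
\item[(i)] The global regime is $\theta>1/\gamma$. There, Karamata's theorem gives
$n\mu_n/u_n\to\g(0)\E[\h(\T)^\beta]/(\theta-1/\gamma)$. We recover
\cite[Theorem 1.1(i)]{ADN}, now with all moments and with no restriction on
$(b_n)$. For $\theta_c<\theta\le1/\gamma$ we have $n\mu_n/u_n\to\infty$, so the
divergence found in \cite{ADN} comes from a deterministic term. For
$\theta_c<\theta<1/\gamma$ one may center by $n\mu$, which subtracts
$\g(0)\E[\h(\T)^\beta]/(1/\gamma-\theta)$ from $Z$.
\item[(ii)] If $b_n\sim bn^{1/\gamma}$ and $\theta=\theta_c$, then
$v_n\sim b^{-2\beta-2}\log n$. For $\beta=0$ and $\gamma<2$, the critical
exponent is $\alpha=1/\gamma-1/2$, and
\[
\mathcal I=\frac{2\sqrt\pi\,\Gamma(1-1/\gamma)}{|\Gamma(1/2-1/\gamma)|}.
\]
In particular, when $\gamma<2$ the local regime contains tolls that grow
polynomially.
\item[(iii)] If $\sigma_\xi^2<\infty$, the theorem fills the gap
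$0\le2\alpha+\beta\le1$. It also gives the convergence of moments at
$(\alpha,\beta)=(1/2,0)$ without the condition $\E[\xi^{2+\delta}]<\infty$, as
conjectured in \cite[Section 1]{FJ}.
\end{enumerate}
\end{remark}

Away from the critical line, the convergences hold for much more general tolls.
Consider the following conditions on $f$.
\begin{itemize}
\item[(A)] There is a positive regularly varying sequence $(a_n)$, of index
$\theta$, such that $f(\tau^n)/a_n$ is bounded in every $L^p$.
\item[(B)] For some measurable $\Phi$, the pair
$(c_n^{-1}\tau^n,f(\tau^n)/a_n)$ converges in distribution to $(\T,\Phi(\T))$.
\end{itemize}
We keep the notation \eqref{eq:uv}, and set
$f_{\le L}(\bt)=f(\bt)\ind_{\{|\bt|\le L\}}$. For a finitely supported toll $e$,
let $\mu(e)=\E[e(\tau)]$ and
\begin{equation}\label{eq:Q}
Q(e)=2\,\E\big[e(\tau)\big(F_e(\tau)-\mu(e)|\tau|\big)\big]-\Var e(\tau).
\end{equation}
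For a real tree $T$ of positive mass, $\widehat T$ is obtained by dividing the
measure by $\m(T)$ and the distances by $\m(T)^\rho$.

\begin{thm}\label{thm:gen}
Assume \textup{($\xi$1)}, \textup{($\xi$2)} and \textup{(A)}.
\begin{enumerate}
\item[(i)] If $\sum_n a_n/(\sqrt n\,b_n)<\infty$, then
$(F_f(\tau^n)-n\mu)/\sqrt n$ converges in distribution and with all moments to
$\mathcal N(0,\varsigma^2)$, where, with $1/\infty=0$,
\begin{equation}\label{eq:varsigma}
\varsigma^2=\lim_{j\to\infty}Q(f_{\le2^j})-\mu^2/\sigma_\xi^2\ \ge 0.
\end{equation}
\item[(ii)] If $\theta>\theta_c$ and \textup{(B)} holds, then
$(F_f(\tau^n)-n\mu_n)/u_n$ converges in distribution and with all moments. The
limit is the limit in every $L^p$, as $\eps\to0$, of
\[
Z_\eps=\int_\T\m(\T_y)^\theta\,\Phi(\widehat\T_y)\ind_{\{\m(\T_y)>\eps\}}\,
\ell(\dd y)-\g(0)\,\E[\Phi(\T)]\int_\eps^1x^{\theta-1-1/\gamma}\,\dd x .
\]
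\end{enumerate}
\end{thm}

Part (i) is a stable counterpart of \cite[Theorem 1.5]{Jan}. It applies to the
toll $\log|\bt|$ when $\gamma<2$. Applied to real and imaginary parts, it also
removes the condition $\E[\xi^{2+\delta}]<\infty$ from the moment convergence of
\cite{FJW} for $|\bt|^\alpha$ with $\Re\alpha<0$. We do not address the two other
cases of the conjecture made there, namely $\Re\alpha=0$ and $\log|\bt|$ with
finite variance.

Several of our tools are borrowed. The cyclic coding of subtrees, the use of
finitely dependent sums and the form of \eqref{eq:Q} come from \cite{Jan}.
Discarding small subtrees by a variance bound is an idea used in \cite{FJ}.
Comparing part of a bridge with a free walk is standard, see \emph{e.g.}
\cite{Kor13}, and the induction on moments in Section \ref{sec:gauss} is a
classical device for mixing sequences \cite{Ibr}. The main new steps are a
grafting formula, which gives the critical variance, and a rearrangement along a
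spine, which gives a lower bound on the variance in all regimes at once.

Section \ref{sec:def} fixes notation and states the known results that we need.
Section \ref{sec:tech} contains moment bounds. The two parts of Theorem
\ref{thm:gen} are proved in Sections \ref{sec:gauss} and \ref{sec:levy}. Section
\ref{sec:phase} deals with $f_{\alpha,\beta}$ and proves Theorem \ref{thm:main}.

\section{Definitions and notations}\label{sec:def}

\subsection{Conventions}
We write $A\lesssim B$ if $A\le CB$ for a constant $C$ that depends only on
$\xi$, $(b_n)$, $f$, $(a_n)$ and on parameters that have been fixed, such as the
order $p$ of a moment. The letters $J,K,K'$ always denote powers of $2$, and
$\dy K$ is the set of integers in $(K/2,K]$. The tree with one vertex is
$\bullet$, and $H(w)$ is the distance from a vertex $w$ to the root. Sequences are
evaluated at real arguments by taking the integer part.

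The sequences $(b_n)$ and $(c_n)$ are regularly varying, of indices $1/\gamma$ and
$\rho$. We use the uniform convergence theorem, Potter's bounds and Karamata's
theorem \cite[Chapter 1]{BGT} without further mention. Under (A) we set
\[
s_n=\frac{u_n}{\sqrt n},\qquad U_n=\sum_{k\le n}\frac{a_k}{b_k}.
\]
Then $(s_n)$ has index $\theta-\theta_c$, and
\begin{equation}\label{eq:dyadic}
v_n\asymp\sum_{K\le n}s_K^2,\qquad U_n\asymp\sum_{K<2n}u_K .
\end{equation}

\subsection{Results on conditioned BGW trees}
For fixed $y>0$ and $0\le r<\gamma$, and large $n$, assumption ($\xi$2) gives
\begin{equation}\label{eq:trunc}
n\,\E[\xi^2;\xi\le yb_n]\asymp b_n^2,\qquad n\,\E[\xi^r;\xi>b_n]\lesssim b_n^r,
\end{equation}
see \cite[Section XVII.5]{Fel}. Truncating at $b_n$, and applying the von
Bahr--Esseen inequality to the large values, we get
\begin{equation}\label{eq:Sr}
\|S_n-n\|_r\lesssim b_n,\qquad 1\le r<\gamma .
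\end{equation}

Let $\lambda_0$ be the span of $\xi$. The local limit theorem states that
\begin{equation}\label{eq:llt}
\sup_{x\in\lambda_0\mathbb Z}\Big|\frac{b_n}{\lambda_0}\P(S_n=x)
-\g\Big(\frac{x-n}{b_n}\Big)\Big|\longrightarrow0 .
\end{equation}
Let $q_n=\P(|\tau|=n)$ and $\Delta=\{n:q_n>0\}$. The set $\Delta$ consists of all
but finitely many elements of $1+\lambda_0\mathbb N$. Sizes of trees, and limits in
them, are always taken in $\Delta$. We have
\begin{equation}\label{eq:q}
q_n=\frac{\P(S_n=n-1)}n\sim\frac{\lambda_0\g(0)}{nb_n},\qquad
\P(|\tau|>n)\asymp\frac1{b_n}.
\end{equation}
For these facts see \cite[Section 4.1]{ADN}. The tail bounds of Kortchemski
\cite{Kor17} imply \cite[Lemma 4.4]{ADN} that
\begin{equation}\label{eq:height}
\sup_{n\ge2}\E\big[(\h(\tau^n)/c_n)^p\big]<\infty\quad\text{for all }p\in\R .
\end{equation}

Let $\TT$ be the space of compact rooted measured real trees, with the
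Gromov-Hausdorff-Prokhorov topology. For $a>0$, the tree $a\bt\in\TT$ has edges of
length $a$ and carries the uniform probability on the vertices of $\bt$. Then
$c_n^{-1}\tau^n\to\T$ in distribution \cite{Duq}. Let $T^n_w$ be the subtree of
$c_n^{-1}\tau^n$ above $w$, which has mass $|\tau^n_w|/n$. If $G$ is bounded and
continuous on $\TT$ and vanishes on trees of small mass, then
\cite[Corollary 4.10]{ADN} gives
\begin{equation}\label{eq:ADN}
\frac1{c_n}\sum_{w\in\tau^n}G(T^n_w)\xrightarrow[n\to\infty]{(d)}
\int_\T G(\T_y)\,\ell(\dd y).
\end{equation}
For measurable $\chi,\Phi\ge0$ with $\chi(0)=0$, \cite[Proposition 1.6]{ADN} and
scaling give
\begin{equation}\label{eq:mean}
\E\Big[\int_\T\chi(\m(\T_y))\Phi(\widehat\T_y)\,\ell(\dd y)\Big]
=\g(0)\,\E[\Phi(\T)]\int_0^1\frac{\chi(x)\,\dd x}{x^{1+1/\gamma}(1-x)^{1/\gamma}} .
\end{equation}
All these results require only ($\xi$1) and ($\xi$2).

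\subsection{Coding by words}
The code of a tree is the list of its outdegrees in depth-first order. Under $\P$,
let $(\xi_i)$ be independent copies of $\xi$, with $S_n=\xi_1+\dots+\xi_n$. Almost
surely, exactly one word $(\xi_i,\dots,\xi_{i+k-1})$ starting at $i$ is a code. We
denote its tree by $\tau_{(i)}$ and call $[i,i+k)$ its \emph{block}. The tree
$\tau_{(i)}$ is distributed as $\tau$, and the event $\{|\tau_{(i)}|>j\}$ depends
only on $\xi_i,\dots,\xi_{i+j-1}$.

Under $\P_n=\P(\,\cdot\mid S_n=n-1)$, we read $(\xi_1,\dots,\xi_n)$ cyclically. By
the cycle lemma, exactly one rotation is a code. Its tree is distributed as
$\tau^n$ and is denoted so. The trees $\tau_{(1)},\dots,\tau_{(n)}$ are then the
subtrees $\tau^n_w$, see \cite{Jan}. For $|\bt|=k\le n$,
\[
\P_n(\tau_{(i)}=\bt)=\P(\tau=\bt)\,\frac{\P(S_{n-k}=n-k)}{\P(S_n=n-1)} .
\]
Hence, under $\P$ and under $\P_n$, the law of $\tau_{(i)}$ given
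$|\tau_{(i)}|=k$ is that of $\tau^k$. Summing over $i$ gives, for any toll $e$,
\begin{equation}\label{eq:mto}
\E[F_e(\tau);|\tau|=n]=\sum_{k\le n}\E[e(\tau);|\tau|=k]\,\P(S_{n-k}=n-k).
\end{equation}

Fix $t<1$. By \eqref{eq:llt}, the law under $\P_n$ of $m\le tn$ consecutive
letters has a density with respect to their law under $\P$ that is at most
\begin{equation}\label{eq:ac}
\sup_x\P(S_{n-m}=x)/\P(S_n=n-1)\lesssim1 .
\end{equation}

For an interval of integers $I$, let $W_I(e)$ be the sum of $e(\tau_{(i)})$ over
the $i$ whose block is contained in $I$. It depends only on $(\xi_i,i\in I)$. We
set $\bW_I(e)=W_I(e)-\E[W_I(e)]$, where the expectation is always under $\P$. We
write $W_m$ for $W_{[1,m]}$, and we omit $e$ when $e=f$.

If $e$ is finitely supported, the sequence $e_i=e(\tau_{(i)})$ is stationary,
bounded and finitely dependent. For $i\geq 0$, the variable $e_i$ is independent
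of $e_0\ind_{\{|\tau_{(0)}|\le i\}}$. Therefore
$\sum_{i\ge0}\operatorname{Cov}(e_0,e_i)=\E[e(\tau)(F_e(\tau)-\mu(e)|\tau|)]$,
and
\begin{equation}\label{eq:Qlim}
Q(e)=\lim_{m\to\infty}\Var(W_m(e))/m .
\end{equation}
In particular, $\sqrt Q$ is a seminorm.

\section{Technical lemmas}\label{sec:tech}

In this section $f$ satisfies (A), and $p\ge2$ is a fixed integer.

\begin{lemma}\label{lem:window}
Let $I$ be an interval of at most $K$ integers, and set
\[
N=\sum_{i\in I}\ind_{\{|\tau_{(i)}|\in\dy K\}},\qquad
Y=\sum_{i\in I}|f(\tau_{(i)})|\,\ind_{\{|\tau_{(i)}|\in\dy K\}} .
\]
Under $\P$, we have $\|N\|_p\lesssim c_K$ and $\|Y\|_p\lesssim u_K$. The same
holds under $\P_n$ for cyclic intervals, if $K\le2n$.
\end{lemma}

\begin{proof}
We begin with $N$ under $\P$. By splitting $I$ in two, we may assume that its
diameter is at most $K/2$. Let $i_1\le\dots\le i_p$ be in $I$. If all the trees
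$\tau_{(i_r)}$ have size larger than $K/2$, then the events
\[
\{|\tau_{(i_r)}|>i_{r+1}-i_r\}\quad(r<p),\qquad\{|\tau_{(i_p)}|>K/2\}
\]
all occur. They depend on disjoint sets of letters, so by \eqref{eq:q},
\[
\E[N^p]\le p!\,K\,\P(|\tau|>K/2)\Big(\sum_{j=0}^K\P(|\tau|>j)\Big)^{p-1}
\lesssim c_K^p .
\]
Under $\P_n$ with $K\le n/4$, the variable $N$ depends on at most $n/2$
consecutive letters, and \eqref{eq:ac} applies. If $K>n/4$, we note that each
generation has at most $8$ vertices $w$ with $|\tau^n_w|>n/8$. Thus
$N\le8(\h(\tau^n)+1)$, and \eqref{eq:height} applies.

H\"older's inequality gives
$Y^p\le N^{p-1/2}\big(\sum_{i\in I}|f(\tau_{(i)})|^{2p}
\ind_{\{|\tau_{(i)}|\in\dy K\}}\big)^{1/2}$. Conditioning on $|\tau_{(i)}|$ and
using (A), we see that the inner sum has mean $\lesssim a_K^{2p}\,\E[N]$. By the
Cauchy--Schwarz inequality, $\E[Y^p]\lesssim a_K^pc_K^p$.
\end{proof}

Let $M_J(\bt)$ be the largest number of vertices $w$ with $|\bt_w|\in\dy J$ that
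lie on a single ancestral line.

\begin{lemma}\label{lem:cut}
\begin{enumerate}
\item[(i)] Fix a position $m$. The sum of $|f_{\le L}(\tau_{(i)})|$ over the $i$
whose block contains $m$ has $L^p$ norm $\lesssim U_L$. This holds under $\P$, and
under $\P_n$ if $L\le n$.
\item[(ii)] For $J\le2n$, we have $\E[M_J(\tau^n)]\lesssim(n/J)^{1/8}c_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A block of length in $\dy K$ that contains $m$ starts in $(m-K,m]$. Sum the
bound of Lemma \ref{lem:window} over $K<2L$ and use \eqref{eq:dyadic}.

(ii) Cut the cycle into $\lceil n/J\rceil$ intervals of length at most $J$, and
let $N_r$ be the corresponding variables $N$ for $K=J$. The vertices counted on
one ancestral line all lie in the block of the lowest one, and this block meets at
most three intervals. So $M_J\le3(\sum_rN_r^8)^{1/8}$, and we conclude by Jensen's
inequality and Lemma \ref{lem:window}.
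\end{proof}

\begin{lemma}\label{lem:dec}
Let $L\le n$, $1\le m<n$ and $e=f_{\le L}$. Under $\P_n$,
\begin{equation}\label{eq:dec}
\big\|F_e(\tau^n)-n\mu_L-\bW_{[1,m]}(e)-\bW_{(m,n]}(e)\big\|_p\lesssim U_L .
\end{equation}
\end{lemma}

\begin{proof}
A cyclic block that is not counted in $W_{[1,m]}$ or $W_{(m,n]}$ contains the
position $m$ or the position $n$. Such blocks are handled by Lemma
\ref{lem:cut}(i). Moreover, a block of length $k$ starting in an interval $I$ can
leave $I$ from at most $k$ starting points. Hence
\[
\big|\E[W_I(e)]-|I|\mu_L\big|\le\sum_{k\le L}kq_k\,\E|f(\tau^k)|\lesssim U_L .
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:small}
If $|e(\bt)|\le|f(\bt)|\ind_{\{|\bt|\in\dy K\}}$ for all $\bt$, then
$Q(e)\lesssim s_K^2$. Furthermore, for $L\le n$,
\begin{equation}\label{eq:small}
\big\|F_{f_{\le L}}(\tau^n)-n\mu_L\big\|_p\lesssim\sqrt n\sum_{K<2L}s_K .
\end{equation}
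\end{lemma}

\begin{proof}
Cut $[1,m]$ into intervals of length $K$, the last one possibly shorter, and group
the terms of $W_m(e)$ by the interval containing $i$. Under $\P$, the groups of
even rank are independent, and so are those of odd rank. Lemma \ref{lem:window}
and the Marcinkiewicz--Zygmund inequality give
\[
\|\bW_m(e)\|_p\lesssim\lceil m/K\rceil^{1/2}u_K\lesssim\sqrt{m\vee K}\,s_K .
\]
By \eqref{eq:Qlim} this proves the first claim. For the second, apply
\eqref{eq:dec} with $m=\lfloor n/2\rfloor$. Pass from $\P_n$ to $\P$ on each half
by \eqref{eq:ac}, and sum the last display over $K<2L$. The error term satisfies
$U_L\lesssim\sqrt n\sum_{K<2L}s_K$ by \eqref{eq:dyadic}.
\end{proof}

\section{Gaussian limits for general functionals}\label{sec:gauss}

The next result reduces the local and critical regimes to the study of $Q$.

\begin{proposition}\label{prop:gauss}
Assume \textup{(A)} with $\theta\le\theta_c$, and suppose that
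$Q(f_{\le K})/v_K\to\Sigma^2\in[0,\infty)$ as $K\to\infty$. Then, with
$1/\infty=0$,
\[
\frac{F_f(\tau^n)-n\mu}{\sqrt{nv_n}}\cvm
\mathcal N\Big(0,\Sigma^2-\frac{\mu^2}{\sigma_\xi^2v_\infty}\Big).
\]
\end{proposition}

\begin{proof}
Since $\theta\le\theta_c$, the sequence $(v_n)$ is slowly varying. By the
Cauchy--Schwarz inequality,
$U_n\le\sqrt{\eps nv_n}+\sqrt{n(v_n-v_{\eps n})}$ for every $\eps\in(0,1)$. Thus
\begin{equation}\label{eq:Uo}
n|\mu-\mu_n|\lesssim u_n\lesssim U_n=o(\sqrt{nv_n}).
\end{equation}
Steps 1 to 3 take place under $\P$.

\smallskip\noindent\textbf{Step 1: the variance.}
Let $K\le m<2K$ and $e=f_{\le K}$. Cut $[1,Nm]$ into $N$ intervals $I_r$ of length
$m$. Then
\[
W_{Nm}(e)=\sum_{r\le N}W_{I_r}(e)+\sum_{r<N}\Theta_r,
\]
where $\Theta_r$ collects the blocks that meet both $I_r$ and $I_{r+1}$. The
$W_{I_r}(e)$ are independent. The $\Theta_r$ are $1$-dependent, with
$\|\Theta_r\|_2\lesssim U_m$ by Lemma \ref{lem:cut}(i). Center, divide by
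$\sqrt N$ and let $N\to\infty$. By \eqref{eq:Qlim},
\[
\big|\sqrt{mQ(e)}-\|\bW_m(e)\|_2\big|\lesssim U_m .
\]
Also $\|W_m-W_m(e)\|_2\lesssim u_m$ by Lemma \ref{lem:window}. With \eqref{eq:Uo},
this gives
\begin{equation}\label{eq:varW}
\Var(W_m)=(\Sigma^2+o(1))\,mv_m .
\end{equation}

\smallskip\noindent\textbf{Step 2: higher moments.}
Let $p>2$ and $A_m=\max_{k\le m}\|\bW_k\|_p/\sqrt{kv_k}$. Fix $N\ge4$. For
$m\ge N$, cut $[1,m]$ into $N$ intervals of length at most $2m/N$. Lemma
\ref{lem:cut}(i), Rosenthal's inequality, \eqref{eq:Uo} and \eqref{eq:varW} give
\[
\|\bW_m\|_p\le C\sqrt{mv_m}+C_p\,N^{1/p}\sqrt{2mv_m/N}\;A_{m-1},
\]
where $C$ does not depend on $m$ and $C_p$ depends only on $p$. Choose $N$ with
$C_pN^{1/p}\sqrt{2/N}\le1/2$. Then $(A_m)$ is bounded by induction, that is,
\begin{equation}\label{eq:Wp}
\|\bW_m\|_p\lesssim\sqrt{mv_m}.
\end{equation}

\smallskip\noindent\textbf{Step 3: joint convergence with the walk.}
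Fix $t\in[1/2,1)$. Set $m=\lfloor tn\rfloor$, $Y^n=\bW_m/\sqrt{nv_n}$ and
$X^n=(S_m-m)/b_n$. Fix $N$, let $k=\lfloor m/N\rfloor$, and put
\[
y=\bW_k/\sqrt{nv_n},\qquad x=(S_k-k)/b_n .
\]
By Lemma \ref{lem:cut}(i) and \eqref{eq:Uo}, the pair $(Y^n,X^n)$ is a sum of $N$
independent copies of $(y,x)$, up to an error that tends to $0$ in probability.

The letters of a code sum to its length minus one, and the letters outside a block
are independent of it. Hence $\operatorname{Cov}(W_k,S_k)=-\E[W_k]$. As
$\E[W_k]/k\to\mu$, we obtain
\[
\E[xy]\to-\frac{t\varrho}N,\qquad\text{where}\quad
\varrho=\lim_{n\to\infty}\frac{\mu\sqrt n}{b_n\sqrt{v_n}} .
\]
The limit exists because $b_n^2/n\to\sigma_\xi^2/(2\kappa)\in(0,\infty]$, and
$\varrho^2/(2\kappa)=\mu^2/(\sigma_\xi^2v_\infty)$. Also
$\E[y^2]\to t\Sigma^2/N$ by \eqref{eq:varW}.

Fix $r\in(1,\gamma)$ and $\lambda,\omega\in\R$. Since $\E[y]=0$, Taylor's formula
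gives
\[
\E[\e^{\ii\lambda y+\ii\omega x}]=\E[\e^{\ii\omega x}]-\lambda\omega\,\E[xy]
-\tfrac12\lambda^2\E[y^2]+O\big(\E[|y|^3+|y||x|^r+y^2|x|]\big).
\]
By \eqref{eq:Sr}, \eqref{eq:Wp} and H\"older's inequality, the $\limsup$ in $n$ of
the error is $O(N^{-3/2}+N^{-1/2-r/\gamma}+N^{-1-1/\gamma})=o(1/N)$. Moreover
$\E[\e^{\ii\omega x}]\to\E[\e^{\ii\omega X_{t/N}}]$. We take $N$-th powers, and let
$n\to\infty$ and then $N\to\infty$:
\[
\E[\e^{\ii\lambda Y^n+\ii\omega X^n}]\longrightarrow\E[\e^{\ii\omega X_t}]\,
\exp\big(t\varrho\lambda\omega-t\Sigma^2\lambda^2/2\big).
\]
If $\varrho\ne0$, then $\gamma=2$ and $X_t$ has law $\mathcal N(0,2\kappa t)$. So
in all cases $(Y^n,X^n)$ converges in distribution to
$(G-\varrho X_t/(2\kappa),X_t)$, where $G$ is independent of $X_t$ with law
$\mathcal N(0,t\bar\Sigma^2)$ and $\bar\Sigma^2=\Sigma^2-\varrho^2/(2\kappa)$.

\smallskip\noindent\textbf{Step 4: conditioning.}
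Let $\g_{1-t}$ be the density of $X_{1-t}$. By \eqref{eq:llt}, the density of
$(\xi_1,\dots,\xi_m)$ under $\P_n$ with respect to $\P$ is
$\g_{1-t}(-X^n)/\g(0)+o(1)$, uniformly. Weighting by $\g_{1-t}(-X_t)/\g(0)$ leaves
$G$ unchanged and independent of $X_t$. When $\gamma=2$, it turns the law of $X_t$
into $\mathcal N(0,2\kappa t(1-t))$. Therefore, under $\P_n$,
\[
Y^n\xrightarrow[n\to\infty]{(d)}
\mathcal N\big(0,\,t\bar\Sigma^2+t(1-t)\varrho^2/(2\kappa)\big).
\]
Now use \eqref{eq:dec} with $L=n$, \eqref{eq:Uo}, and \eqref{eq:ac} and
\eqref{eq:Wp} on $(m,n]$. Under $\P_n$ they give
\[
\limsup_{n\to\infty}\Big\|\frac{F_f(\tau^n)-n\mu}{\sqrt{nv_n}}-Y^n\Big\|_2
\le C\sqrt{1-t},
\]
where $C$ does not depend on $t\ge1/2$. Letting $t\to1$ proves the convergence in
distribution, by \cite[Theorem 3.2]{Bil}. The same four estimates with
$m=\lfloor n/2\rfloor$ give $\|F_f(\tau^n)-n\mu\|_p\lesssim\sqrt{nv_n}$ for every
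$p$. Hence all moments converge.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}(i)]
The hypothesis is equivalent to $\sum_Ks_K<\infty$. It implies
$\theta\le\theta_c$ and $v_\infty<\infty$. Since $\sqrt Q$ is a seminorm, Lemma
\ref{lem:small} shows that $Q(f_{\le K})$ converges. Apply Proposition
\ref{prop:gauss}.
\end{proof}

\section{Renormalized functionals on the stable L\'evy tree}\label{sec:levy}

In this section $f$ satisfies (A) and (B). In particular $\Phi(\T)$ has finite
moments and $\E[f(\tau^k)]/a_k\to\E[\Phi(\T)]$.

\begin{lemma}\label{lem:large}
Let $\chi$ be a linear combination of functions $\ind_{(\eps,1]}$ with
$\eps\in(0,1)$. Then
\[
\frac1{u_n}\sum_{w\in\tau^n}\chi\Big(\frac{|\tau^n_w|}n\Big)f(\tau^n_w)
\xrightarrow[n\to\infty]{(d)}
\int_\T\chi(\m(\T_y))\,\m(\T_y)^\theta\,\Phi(\widehat\T_y)\,\ell(\dd y).
\]
\end{lemma}

\begin{proof}
Let $\eps>0$ be such that $\chi$ vanishes on $[0,\eps]$, and let $\eta>0$ be
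small. Choose a bounded continuous $\Phi'$ with
$\E|\Phi(\T)-\Phi'(\T)|\le\eta$. Choose a continuous $\chi'$ that agrees with
$\chi$ outside intervals of length $\eta$ to the right of its jumps, with
$\|\chi'\|_\infty\le\|\chi\|_\infty$. Then \eqref{eq:ADN} applies to
$G(T)=\chi'(\m(T))\m(T)^\theta\Phi'(\widehat T)$. By \eqref{eq:mean}, the limit in
\eqref{eq:ADN} is within $O(\eta)$ in $L^1$ of the limit in the lemma.

We compare the discrete sums. Given $|\tau^n_w|=k$, the tree $\tau_w^n$ is
distributed as $\tau^k$, and $\widehat{T^n_w}=(n/k)^\rho c_n^{-1}\tau^n_w$.
Uniformly in $k\in(\eps n,n]$, we have $(n/k)^\rho c_n^{-1}\sim c_k^{-1}$ and
$a_k\sim(k/n)^\theta a_n$. So (A) and (B) give
\[
\limsup_{n\to\infty}\max_{\eps n<k\le n}\E\Big|\frac{f(\tau^k)}{a_n}
-\Big(\frac kn\Big)^\theta\Phi'\big((n/k)^\rho c_n^{-1}\tau^k\big)\Big|
\lesssim\eta .
\]
The expected number of $w$ with $|\tau^n_w|>\eps n$ is at most
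$\E[\h(\tau^n)+1]/\eps\lesssim c_n$. By \eqref{eq:mto} and \eqref{eq:llt}, the
expected number of $w$ such that $\chi\ne\chi'$ at $|\tau^n_w|/n$ is
$\lesssim(\eta+o(1))c_n$. Hence the sum in the lemma and
$c_n^{-1}\sum_wG(T^n_w)$ are within $O(\eta)+o(1)$ in $L^1$. Let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}(ii)]
Set $Z^n=(F_f(\tau^n)-n\mu_n)/u_n$ and
\[
Z^n_\eps=\frac1{u_n}\Big(\sum_{w\in\tau^n}f(\tau^n_w)\ind_{\{|\tau^n_w|>\eps n\}}
-n(\mu_n-\mu_{\eps n})\Big).
\]
By \eqref{eq:q},
\[
\frac{n(\mu_n-\mu_{\eps n})}{u_n}\longrightarrow
\g(0)\,\E[\Phi(\T)]\int_\eps^1x^{\theta-1-1/\gamma}\,\dd x .
\]
With Lemma \ref{lem:large}, this shows that $(Z^n_\eps,Z^n_{\eps'})$ converges in
distribution to $(Z_\eps,Z_{\eps'})$.

The sequence $(s_n)$ has positive index $\theta-\theta_c$, so
$\sum_{K<2L}s_K\lesssim s_L$. By \eqref{eq:small}, $(Z^n)$ is bounded in every
$L^p$, and
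\[
\limsup_{n\to\infty}\|Z^n-Z^n_\eps\|_p\le C\eps^{\theta-\theta_c},
\]
with $C$ independent of $\eps$. Fatou's lemma shows that $(Z_\eps)$ is Cauchy in
every $L^p$ as $\eps\to0$. By \cite[Theorem 3.2]{Bil}, $Z^n$ converges in
distribution to its limit. The moments converge by uniform integrability.
\end{proof}

\section{Phase transition for functionals of the size and height}
\label{sec:phase}

From now on $f=f_{\alpha,\beta}$, $F=F_f$ and $a_n=n^\alpha c_n^\beta$. By
\eqref{eq:height} and the convergence of $c_n^{-1}\tau^n$, conditions (A) and (B)
hold with $\Phi=\h^\beta$.

\subsection{The variance on the critical line}
Assume that $\theta=\theta_c$. Then $a_k/b_k$ has index $-1/2$ and $a_k^2/b_k$ has
index $-\rho$. Consequently $\E[f(\tau)^2]<\infty$, $U_K\asymp u_K$, and
$v_K-v_{K/2}\asymp s_K^2=o(v_K)$.

Consider triples $(\bt,w,\bt')$, where $w$ is a leaf of $\bt$. Let $\bt''$ be the
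tree obtained by replacing $w$ with $\bt'$. Then
\[
|\bt''|=|\bt|+|\bt'|-1,\qquad\h(\bt'')=\max\big(\h(\bt),H(w)+\h(\bt')\big).
\]
Let $\nu$ be the measure that gives such a triple the mass
$\P(\tau=\bt)\P(\tau=\bt')/p_0=\P(\tau=\bt'')$. The map
$(\bt,w,\bt')\mapsto(\bt'',w)$ is a bijection onto trees with a marked vertex, so
\begin{equation}\label{eq:nu}
\int G(\bt'',w)\,\dd\nu=\E\Big[\sum_{w\in\tau}G(\tau,w)\Big].
\end{equation}

\begin{lemma}[Grafting formula]\label{lem:graft}
Let $e$ be a finitely supported toll with $e(\bullet)=0$. Set
$e^0=e-\mu(e)\ind_{\{\bullet\}}/p_0$ and
$B(e)=\int e(\bt')\big(e(\bt'')-e(\bt)\big)\dd\nu$. Then
\[
Q(e^0)=2B(e)-\E[e(\tau)^2]+\mu(e)^2/p_0,\qquad
\big|\sqrt{Q(e)}-\sqrt{Q(e^0)}\big|\lesssim|\mu(e)| .
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the number of leaves, so that $F_{e^0}=F_e-\mu(e)\Lambda/p_0$. By
\eqref{eq:nu}, $\E[e(\tau)F_e(\tau)]=\int e(\bt')e(\bt'')\dd\nu$. By the definition
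of $\nu$, $\mu(e)\E[e(\tau)\Lambda(\tau)]/p_0=\int e(\bt')e(\bt)\dd\nu$. Hence
\[
\E[e^0(\tau)F_{e^0}(\tau)]=B(e)+\mu(e)^2/p_0 .
\]
Since $\mu(e^0)=0$ and $\E[e^0(\tau)^2]=\E[e(\tau)^2]+\mu(e)^2/p_0$, the identity
follows from \eqref{eq:Q}. The inequality holds because $\sqrt Q$ is a seminorm.
\end{proof}

We set
\[
\Xi=f(\bt')\big(f(\bt'')-f(\bt)\big),\qquad
\Xi^+=f(\bt')\big(f(\bt'')+f(\bt)\big).
\]
Both vanish if $\bt'=\bullet$. The height of $\bt''$ lies between
$\max(\h(\bt),\h(\bt'))$ and $\h(\bt)+\h(\bt')$, and $\bt$ has at most $|\bt|$
leaves. So \eqref{eq:q} and \eqref{eq:height} give, for every fixed $p\ge1$,
\begin{equation}\label{eq:Xi}
\int_{\{|\bt|=k,\,|\bt'|=j\}}(\Xi^+)^p\,\dd\nu\lesssim
\frac{\big(a_j(a_{j\vee k}+a_k)\big)^p}{b_k\,j\,b_j}.
\end{equation}

\begin{lemma}\label{lem:Xi}
The integral $\mathcal I$ converges absolutely, and
\begin{gather}
\int_{\{|\bt|\in\dy K\}}|\Xi|\,\dd\nu\lesssim s_K^2,\qquad
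\int_{\{|\bt|\le K<|\bt''|\}}\Xi^+\,\dd\nu\lesssim s_K^2,\label{eq:Xibound}\\
\int_{\{|\bt|\in\dy K\}}\Xi\,\dd\nu=\big(\g(0)^2\mathcal I+o(1)\big)(v_K-v_{K/2})
\quad\text{as }K\to\infty.\label{eq:Xilim}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1: trees of different scales.}
Let $E_{K,J}=\{|\bt|\in\dy K,\,|\bt'|\in\dy J\}$ and $\pi=c_K/b_J$. If $J\ge K$,
then \eqref{eq:Xi} gives
\begin{equation}\label{eq:Jbig}
\int_{E_{K,J}}|\Xi|\,\dd\nu\lesssim\pi\,a_J(a_J+a_K)\lesssim s_K^2\,(K/J)^{\rho/2}.
\end{equation}
Now let $J\le K$. On $\{\h(\bt'')=\h(\bt)\}$ we have
$|f(\bt'')-f(\bt)|\lesssim(J/K)f(\bt)$. This part of $E_{K,J}$ therefore
contributes $\lesssim\pi a_Ja_KJ/K$.

Let $E'$ be the rest of $E_{K,J}$, where $\h(\bt'')>\h(\bt)$. There, $w$ is an
ancestor of every highest vertex of $\bt''$. Given $\bt''$, there are thus at most
$M_J(\bt'')$ choices for $w$. By \eqref{eq:nu} and Lemma \ref{lem:cut}(ii),
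\[
\nu(E')\le\E\big[M_J(\tau);K/2<|\tau|\le2K\big]
\lesssim\frac{c_J}{b_K}\Big(\frac KJ\Big)^{1/8}=\pi\Big(\frac JK\Big)^{7/8}.
\]
H\"older's inequality and \eqref{eq:Xi} with $p=7$ give
$\int_{E'}|\Xi|\dd\nu\lesssim\pi a_Ja_K(J/K)^{3/4}$. Since $a_k/b_k$ has index
$-1/2$, we conclude that for $J\le K$,
\begin{equation}\label{eq:Jsmall}
\int_{E_{K,J}}|\Xi|\,\dd\nu\lesssim s_K^2\,\frac{a_J/b_J}{a_K/b_K}
\Big(\frac JK\Big)^{3/4}\lesssim s_K^2\Big(\frac JK\Big)^{1/8}.
\end{equation}
Summing \eqref{eq:Jbig} and \eqref{eq:Jsmall} over $J$ proves the first bound in
\eqref{eq:Xibound}.

\smallskip\noindent\textbf{Step 2: the boundary term.}
We sum \eqref{eq:Xi} with $p=1$ over $k\le K<k+j-1$. The terms with $j>K/2$
contribute $\lesssim c_Ka_K^2/b_K+U_Ka_K/b_K\lesssim s_K^2$. For each $j\le K/2$
there are at most $j$ values of $k$, all in $\dy K$. These terms contribute
$\lesssim U_Ka_K/b_K\lesssim s_K^2$. This proves the second bound in
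\eqref{eq:Xibound}.

\smallskip\noindent\textbf{Step 3: trees of comparable sizes.}
Let $\varphi$ be bounded and continuous, and explore $\tau$ in depth-first order.
The height of a vertex is known before its degree is revealed. So the partial sums
of $(\ind_{\{w\text{ is a leaf}\}}-p_0)\varphi(H(w)/c_k)$ form a martingale with
bounded increments. By Azuma's inequality, a deviation of order $k$ in the first
$k$ steps has exponentially small probability, whereas $q_k$ decays polynomially.
Hence, in probability,
\[
\frac1{p_0k}\sum_{w\text{ leaf of }\tau^k}\varphi\Big(\frac{H(w)}{c_k}\Big)
-\frac1k\sum_{w\in\tau^k}\varphi\Big(\frac{H(w)}{c_k}\Big)\longrightarrow0 .
\]
Together with $c_k^{-1}\tau^k\to\T$, this shows that the mean of the random measure
\[
\frac1{p_0k}\sum_{w\text{ leaf of }\tau^k}\delta_{(\h(\tau^k)/c_k,\;H(w)/c_k)}
\]
converges weakly to the law of $(\h(\T),D)$. Uniform integrability follows from
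\eqref{eq:height}. So, if $k\to\infty$ and $j/k\to y\in(0,\infty)$,
\[
\frac1{kq_kq_ja_ka_j}\int_{\{|\bt|=k,\,|\bt'|=j\}}\Xi\,\dd\nu
\longrightarrow\phi(y).
\]
The function $\phi$ is continuous, so this convergence is uniform for $j/k$ in a
compact subset of $(0,\infty)$. We sum over $j\in(\eps k,k/\eps]$ and then over
$k\in\dy K$, using \eqref{eq:q}. The factors $\lambda_0$ cancel against the density
of $\Delta$, and we obtain
\[
\frac1{v_K-v_{K/2}}\int_{\{|\bt|\in\dy K,\ \eps<|\bt'|/|\bt|\le1/\eps\}}\Xi\,\dd\nu
\longrightarrow\g(0)^2\int_\eps^{1/\eps}y^{-3/2}\phi(y)\,\dd y .
\]
The same argument applies to $|\Xi|$, with $\phi$ replaced by a function that
dominates $|\phi|$. By the first bound in \eqref{eq:Xibound}, $\mathcal I$
converges absolutely. Finally, \eqref{eq:Jbig} and \eqref{eq:Jsmall} allow us to
let $\eps\to0$, which gives \eqref{eq:Xilim}.
\end{proof}

\begin{proposition}\label{prop:crit}
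Let $\theta=\theta_c$. If $v_\infty=\infty$, then
$Q(f_{\le K})/v_K\to2\g(0)^2\mathcal I$. If $v_\infty<\infty$, then $Q(f_{\le K})$
has a finite limit.
\end{proposition}

\begin{proof}
Let $K'<K$ and $e=f_{\le K}-f_{\le K'}$. The integrand of $B(e)$ equals
$\Xi\,\ind_{\{K'<|\bt|\le K,\,|\bt'|>K'\}}$, except on the sets
$\{|\bt|\le K'<|\bt''|\}$ and $\{|\bt|\le K<|\bt''|\}$. On these sets both
quantities are at most $\Xi^+$ in absolute value. By \eqref{eq:Xibound},
\begin{equation}\label{eq:B}
B(e)=\int_{\{K'<|\bt|\le K,\,|\bt'|>K'\}}\Xi\,\dd\nu+O(s_{K'}^2+s_K^2).
\end{equation}

Suppose that $v_\infty=\infty$, and take $K'=1$. Then $e=f_{\le K}$, and the
condition $|\bt'|>1$ can be dropped. Summing \eqref{eq:Xilim} over scales gives
$B(e)/v_K\to\g(0)^2\mathcal I$. Since $\mu(e)$ and $\E[e(\tau)^2]$ are bounded,
Lemma \ref{lem:graft} gives the first claim.

Suppose that $v_\infty<\infty$. Lemma \ref{lem:graft}, \eqref{eq:Xibound} and
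\eqref{eq:B} give
\[
Q(e)\lesssim\sum_{J\ge K'}s_J^2+\E[f(\tau);|\tau|>K']^2,
\]
which tends to $0$ as $K'\to\infty$. Thus $\sqrt{Q(f_{\le K})}$ is a Cauchy
sequence.
\end{proof}

\subsection{A lower bound on the variance}
In this section $\theta$ is arbitrary.

\begin{proposition}\label{prop:lower}
If $(\alpha,\beta)\ne(0,0)$, then $\Var F(\tau^n)\gtrsim nv_n$ for all large $n$.
\end{proposition}

\begin{proof}
\textbf{Step 1: an orthogonal decomposition.}
Call $(|\bt|,\h(\bt))$ the \emph{label} of $\bt$. Let $\widetilde F(\bt)$ be the
conditional mean of $F(\tau)$ given that $\tau$ has the label of $\bt$. If
$\bt_1,\bt_2,\dots$ are the subtrees above the children of the root, set
\[
\delta(\bt)=f(\bt)+\sum_i\widetilde F(\bt_i)-\widetilde F(\bt),\qquad
G_K(\bt)=\sum_{w\in\bt}\delta(\bt_w)\ind_{\{|\bt_w|>K\}} .
\]
By telescoping, $F_\delta=F-\widetilde F$. The root degree and the labels of the
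$\tau_i$ determine the label of $\tau$. Given these, the mean of $F(\tau)$ is
$f(\tau)+\sum_i\widetilde F(\tau_i)$. Thus $\delta(\tau)$ is centered given the
label of $\tau$.

Let $w\ne w'$ be two possible vertices, where $w$ is not an ancestor of $w'$. On
$\{w,w'\in\tau\}$, condition on the tree outside $\tau_w$ and on the label of
$\tau_w$. This determines $|\tau|$, $|\tau_w|$, $|\tau_{w'}|$ and
$\delta(\tau_{w'})$, and leaves $\delta(\tau_w)$ centered. Cross terms therefore
vanish in the second moments of $F_\delta(\tau^n)$ and of $G_K(\tau^n)$. With
\eqref{eq:mto} and \eqref{eq:llt} we obtain, for large $n$ and any fixed $A>1$,
\begin{gather}
\Var F(\tau^n)\ge\E\Big[\sum_{w\in\tau^n}\delta(\tau^n_w)^2\Big]
\gtrsim n\,\E[\delta(\tau)^2;|\tau|\le n/2],\label{eq:low1}\\
\E[G_K(\tau)^2;|\tau|\le AK]\lesssim c_K\,\E[\delta(\tau)^2;K<|\tau|\le AK].
\label{eq:low2}
\end{gather}
We shall find $A$ such that, for all large $K$,
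\begin{equation}\label{eq:goal}
\E[G_K(\tau)^2;|\tau|\le AK]\gtrsim u_K^2/b_K .
\end{equation}
This suffices. Indeed, \eqref{eq:low2} then gives
$\E[\delta(\tau)^2;K<|\tau|\le AK]\gtrsim s_K^2$. The intervals $(K,AK]$ have
bounded overlap, so we can sum over large $K\le n/(2A)$ and conclude by
\eqref{eq:low1} and \eqref{eq:dyadic}.

\smallskip\noindent\textbf{Step 2: bushes along a spine.}
A random \emph{bush} $B$ consists of $R$ independent copies of $\tau$, where
$\P(R=r)=(r+1)\P(\xi=r+1)$, together with a uniform choice among the $R+1$ slots
around them. We write $|B|$ for the total size of its trees and $\h(B)$ for their
largest height, which is $0$ if $R=0$.

Take a copy $\tau'$ of $\tau$ and bushes $B_1,\dots,B_N$, all independent. Build a
tree $\hat\tau$ with a spine $w_0,\dots,w_N$, where $w_N$ is the root, as follows.
The subtree above $w_0$ is $\tau'$. For $l\ge1$, the vertex $w_l$ carries the trees
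of $B_l$, and has $w_{l-1}$ as a child in the chosen slot. The size-biasing
identity \cite{LPP} states that
\begin{equation}\label{eq:spine}
\E\Big[\sum_{w\in\tau,\,H(w)=N}G(\tau,w)\Big]=\E[G(\hat\tau,w_0)] .
\end{equation}
The size $n_l$ and the height $h_l$ of $\hat\tau_{w_l}$ satisfy
\[
n_l=n_{l-1}+|B_l|+1,\qquad h_l=\max(h_{l-1},\h(B_l))+1 .
\]

Call a family of trees \emph{light} if its total size is less than $K$ and all its
heights are less than $c_K$. Fix $p>1/\rho$ and set
$\psi(\bt)=1\wedge\big(|\bt|/K+(\h(\bt)/c_K)^p\big)$. A family over which $\psi$
sums to less than $1$ is light. By \eqref{eq:q} and \eqref{eq:height}, we have
$\E[\psi(\tau)]\lesssim1/b_K$. By \eqref{eq:trunc}, we have
$\E[1\wedge(R/b_K)]\lesssim1/c_K$. Hence we can fix $\eta\in(0,1/4]$ such that, for
large $K$, each of the following is light with probability at least $1/2$:
\begin{itemize}
\item a family of at most $\eta b_K$ independent copies of $\tau$;
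\item the family of all trees in at most $4\eta c_K$ independent bushes.
\end{itemize}

For $x\ge2$ and a constant $M\ge1$, say that a tree or a bush has \emph{type} $x$
if its size is in $(xK,3xK]$ and its height is in
$[x^\rho c_K/M,\,Mx^\rho c_K]$. By \eqref{eq:q} and \eqref{eq:height}, we can fix
$M$ so that, for every fixed $x$ and large $K$,
\[
\P(\tau\text{ has type }x\text{ and }|\tau|\le2xK)\gtrsim1/b_K .
\]
A bush made of one such tree and a light family has type $x$. The choices of the
large tree give disjoint events, so \eqref{eq:trunc} yields
\[
\P(B\text{ has type }x)\gtrsim\E[R;R\le\eta b_K]/b_K\gtrsim1/c_K .
\]

\smallskip\noindent\textbf{Step 3: exchanging two bushes.}
Let $d=\lfloor\eta c_K\rfloor$ and $N=4d$. We choose three constants as follows.
\begin{itemize}
\item If $\alpha\ne0$, take $x_1=2$ and $x_0\geq 2$ with $x_0^\rho/M\ge2M$.
\item If $\alpha=0$, take $x_0=2$ and $x_1\geq 2$ with $x_1^\rho/M\ge2M+2$.
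\item In both cases, take $x_2\geq 2$ with $x_2^\rho/M\ge M(x_0\vee x_1)^\rho+1$.
\end{itemize}
For $i\le3d<j\le4d$, let $\mathcal E_{ij}$ be the event that $\tau'$, $B_i$ and
$B_j$ have types $x_0$, $x_1$ and $x_2$, and that the trees of all other bushes
form a light family. These events are disjoint, and each has probability
$\gtrsim1/(b_Kd^2)$. On each of them $|\hat\tau|\le AK$, for a constant $A$. Let
$\mathcal E$ be the union of those with $i\le d$. Then
$\P(\mathcal E)\gtrsim1/b_K$.

On $\mathcal E_{ij}$ with $i\le d$, let $\hat\tau^*$ be obtained by exchanging
$B_i$ and $B_{i+2d}$, and define $n_l^*$ and $h_l^*$ accordingly. This exchange is
a measure-preserving bijection from $\mathcal E_{ij}$ to $\mathcal E_{i+2d,j}$. By
the choice of $x_2$, we have $h_l=h_l^*$ for $l\ge j$. So $\hat\tau$ and
$\hat\tau^*$ have the same label. They also have the same subtrees of size at most
$K$, with multiplicity, because all spine subtrees are larger than $K$. Since
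$G_K=F-\widetilde F-F_{\delta_{\le K}}$, it follows that
\begin{equation}\label{eq:diff}
G_K(\hat\tau)-G_K(\hat\tau^*)=F(\hat\tau)-F(\hat\tau^*)
=\sum_{l=1}^{4d}\big(n_l^\alpha h_l^\beta-(n^*_l)^\alpha(h^*_l)^\beta\big).
\end{equation}
Here all sizes are $\asymp K$ and all heights are $\asymp c_K$.

Suppose that $\alpha\ne0$. Then $\tau'$ is at least as high as every bush other
than $B_j$, so $h_l=h_l^*$ for all $l$. Moreover
$n_l-n_l^*=|B_i|-|B_{i+2d}|\ge K$ for $i\le l<i+2d$, and $n_l=n_l^*$ otherwise.

Suppose that $\alpha=0$, so that $\beta\ne0$. Then $h_l=h_l^*$ for $l<i$ and for
$l\ge j$. For $i\le l<i+2d$ we have $h_l^*\le(2M+1)c_K\le h_l-c_K$. For
$i+2d\le l<j$ we have $h_l^*=h_l-2d$.

In both cases the nonzero terms in \eqref{eq:diff} have the same sign, and $2d$ of
them are $\gtrsim a_K$ in absolute value. Hence
$|G_K(\hat\tau)-G_K(\hat\tau^*)|\gtrsim u_K$ on $\mathcal E$, and
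\[
\frac{u_K^2}{b_K}\lesssim\E\big[(G_K(\hat\tau)-G_K(\hat\tau^*))^2;\mathcal E\big]
\le4\,\E\big[G_K(\hat\tau)^2;|\tau'|>K,\,|\hat\tau|\le AK\big].
\]
In a tree of size at most $AK$, at most $A$ vertices of generation $N$ have a
subtree larger than $K$. By \eqref{eq:spine}, the right-hand side is therefore at
most $4A\,\E[G_K(\tau)^2;|\tau|\le AK]$. This proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
If $\theta<\theta_c$, the convergence is given by Theorem \ref{thm:gen}(i). If
$\theta=\theta_c$, it follows from Propositions \ref{prop:gauss} and
\ref{prop:crit}, whether $v_\infty$ is finite or not. If $\theta>\theta_c$, it
follows from Theorem \ref{thm:gen}(ii), because
$\m(T)^\theta\h(\widehat T)^\beta=\m(T)^\alpha\h(T)^\beta$. In this last case
$nv_n\asymp u_n^2$.

In each regime, the normalization is thus of order $\sqrt{nv_n}$ and the first two
moments converge. This gives $\Var F(\tau^n)\lesssim nv_n$. Proposition
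\ref{prop:lower} gives the reverse bound, and shows that the limit has positive
variance. Hence $\varsigma^2>0$ in (i), $\mathcal I>0$ in (ii), and $Z$ is not
constant in (iii). \qed

\begin{thebibliography}{99}

\bibitem{ADN} R. Abraham, J.-F. Delmas and M. Nassif, \emph{Global regime for
general additive functionals of conditioned Bienaym\'e-Galton-Watson trees},
Probab. Theory Related Fields 182 (2022). Statement numbers refer to
arXiv:2009.08185 (September 2020).

\bibitem{BHJ} G. Berzunza Ojeda, C. Holmgren and S. Janson, \emph{Fringe trees for
random trees with given vertex degrees}, arXiv:2312.04243.

\bibitem{Bil} P. Billingsley, \emph{Convergence of probability measures}, 2nd ed.,
Wiley, 1999.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular
variation}, Cambridge University Press, 1987.

\bibitem{DDS} J.-F. Delmas, J.-S. Dhersin and M. Sciauveau, \emph{Cost functionals
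for large (uniform and simply generated) random trees}, Electron. J. Probab. 23
(2018).

\bibitem{Duq} T. Duquesne, \emph{A limit theorem for the contour process of
conditioned Galton-Watson trees}, Ann. Probab. 31 (2003).

\bibitem{Fel} W. Feller, \emph{An introduction to probability theory and its
applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{FJ} J. A. Fill and S. Janson, \emph{The sum of powers of subtree sizes for
conditioned Galton-Watson trees}, Electron. J. Probab. 27 (2022). We refer to
arXiv:2104.02715.

\bibitem{FJW} J. A. Fill, S. Janson and S. Wagner, \emph{Conditioned Galton-Watson
trees: the shape functional, and more on the sum of powers of subtree sizes and its
mean}, arXiv:2212.10871.

\bibitem{FK} J. A. Fill and N. Kapur, \emph{Limiting distributions for additive
functionals on Catalan trees}, Theoret. Comput. Sci. 326 (2004).

\bibitem{Ibr} I. A. Ibragimov, \emph{A note on the central limit theorem for
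dependent random variables}, Theory Probab. Appl. 20 (1975).

\bibitem{Jan} S. Janson, \emph{Asymptotic normality of fringe subtrees and additive
functionals in conditioned Galton-Watson trees}, Random Structures Algorithms 48
(2016).

\bibitem{Kor13} I. Kortchemski, \emph{A simple proof of Duquesne's theorem on
contour processes of conditioned Galton-Watson trees}, S\'eminaire de
Probabilit\'es XLV, Springer, 2013.

\bibitem{Kor17} I. Kortchemski, \emph{Sub-exponential tail bounds for conditioned
stable Bienaym\'e-Galton-Watson trees}, Probab. Theory Related Fields 168 (2017).

\bibitem{KV} I. Kortchemski and L. Vetter, \emph{Rare subtree patterns in
size-conditioned Bienaym\'e trees: Poisson approximation and declumping},
arXiv:2607.22291.

\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres, \emph{Conceptual proofs of
$L\log L$ criteria for mean behavior of branching processes}, Ann. Probab. 23
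(1995).

\bibitem{The} P. Th\'evenin, \emph{Vertices with fixed outdegrees in large
Galton-Watson trees}, arXiv:1812.07365.

\end{thebibliography}
\end{document}
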